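\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{cnstr}[dfn]{Construction}
\newtheorem{ntn}[dfn]{Notation}
\newtheorem{exm}[dfn]{Example}
\newtheorem{rec}[dfn]{Recollection}
\newtheorem{qst}{Question}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Hh}{\widehat{\mathrm{H}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Higher associativity of Smith--Toda complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

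\begin{abstract}
We prove, for an odd prime $p$ and $k>n\ge 1$, that a Smith--Toda complex $V(n)$ can carry an $\A_k$-structure only if $k<p-\binom{n+1}{2}$. This extends Toda's obstruction for the Moore spectrum to every height. We also prove that $V(n)$ can be a ring spectrum only if $(n+1)^2<3(p-2)$, improving on Nave's condition $2n+1<p$.

We determine the exact order of associativity of $V(1)$ at every odd prime, and of $V(2)$ for $p\le 11$. The obstructions come from the fact that one equivariant class generates the homotopy of the height $p-1$ Morava $E$-theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At an odd prime $p$, the multiplication on the mod $p$ Moore spectrum is associative to a precisely known order. It extends to an $\A_{p-1}$-structure in the sense of Stasheff \cite{Sta63}, and there is no $\A_p$-structure (\cite{Tod68}, see also \cite[\S 3]{Ang08}). The Moore spectrum is the case $n=0$ of the following definition.

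\begin{dfn}
A \emph{Smith--Toda complex} $V(n)$ is a finite $p$-local spectrum with
\[\BP_*V(n)\cong \BP_*/(p,v_1,\dots,v_n).\]
We do not assume uniqueness, and our statements apply to every such spectrum. An $\A_k$-structure on $V(n)$ is understood to have the bottom cell as its unit. A \emph{ring spectrum} is an $\A_2$-algebra.
\end{dfn}

Adams, Smith and Toda constructed $V(n)$ for $n\le 3$ and $p>2n$, and Toda showed that these complexes are ring spectra when $p>2n+1$ \cite{Tod71}. The multiplications on $V(1)$ and $V(2)$ are homotopy associative, which matters for their use in algebraic $K$-theory \cite[\S 2]{AKACHR}. Recently, $V(n)$ has been constructed for every $n$ at some prime \cite{Ope26}, and $V(4)$ at every prime $p\ge 11$ \cite{Ang26}.

In the negative direction, $V(1)$ is not a ring spectrum at $p=3$ \cite{Tod71}, nor is $V(2)$ at $p=5$ \cite[Ch.~7]{Rav86}. Nave proved that $V((p-1)/2)$ is not a ring spectrum for any $p\ge 7$ \cite[Theorem 1.3]{Nav10}.

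These results leave two basic questions. Is $V(n)$, at a large prime, as associative as the Moore spectrum? And is there a ring spectrum $V(n)$ whenever $p>2n+1$? We answer both in the negative. At large primes, the loss of associativity is at least quadratic in the height:

\begin{thm}\label{thm:A}
Let $k>n\ge 1$. If $V(n)$ admits an $\A_k$-structure, then
\[k<p-\binom{n+1}{2}.\]
\end{thm}

\begin{thm}\label{thm:B}
If $V(n)$ is a ring spectrum, then $(n+1)^2<3(p-2)$.
\end{thm}

Between these two extremes, each additional order of associativity gives a stronger asymptotic constraint:

\begin{thm}\label{thm:C}
For each $k\ge 2$ there is a constant $\kappa_k$ such that, if $V(n)$ admits an $\A_k$-structure at the prime $p$, then
\[n\le \sqrt{\frac{2k+2}{k}\,p}\;+\;\kappa_k\,p^{1/4}.\]
\end{thm}

Our last main result is that Theorem \ref{thm:A} is sharp in its first cases.

\begin{thm}\label{thm:D}
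Let $k\ge 2$.
\begin{enumerate}
\item At every odd prime, $V(1)$ admits an $\A_k$-structure if and only if $k\le p-2$.
\item For $p=5,7,11$, the complex $V(2)$ admits an $\A_k$-structure if and only if $k\le p-4$.
\end{enumerate}
\end{thm}

\begin{exm}
For $p\ge 11$ there is no $\A_{p-6}$-structure on $V(3)$, and for $p\ge 17$ there is no $\A_{p-10}$-structure on $V(4)$. At $p=11$, no $V(4)$ has a homotopy associative multiplication (Example \ref{exm:V4}). The table records the first $n$ for which a ring structure on $V(n)$ is excluded.
\[
\begin{array}{c|ccccccc}
p & 7&11&13&17&19&23&1009\\ \hline
\text{Nave} & 3&5&6&8&9&11&504\\
\text{Theorem \ref{thm:B}} & 3&5&5&6&7&7&54
\end{array}
\]
\end{exm}

\begin{rmk}
Theorem \ref{thm:B} is sharp for $n\le 3$, by Toda's constructions. Apart from this and Theorem \ref{thm:D}, we do not prove that our bounds are attained. For $V(2)$ at $p\ge 13$ we construct $\A_k$-structures only when $4k<3p-3$.
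\end{rmk}

\subsection{Traceless generators and ordered traces}

Let $E$ be the Morava $E$-theory of height $p-1$, with its action of $C_p=\langle\gamma\rangle$. Hahn, Senger and Wilson \cite{HSW23}, building on computations of Hopkins and Miller, explain that the $p-1$ generators of $E_*$ are the translates of a single traceless class. Their model for this situation is the norm of a polynomial algebra on one generator, with the trace of that generator killed.

The trace spans the first step in the socle series of the regular representation. Our starting point is that, for a well-chosen traceless class, the next $n$ steps generate exactly the ideal $(v_1,\dots,v_n)$ modulo $p$. A Koszul resolution then replaces the $E$-homology of $V(n)$ by the exterior algebra $\Lambda^*U$, where $U$ is a Jordan block of dimension $n+1$. Associativity of $V(n)$ turns out to impose a higher form of tracelessness on this algebra.

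\begin{dfn}
The \emph{ordered trace} of $x_1,\dots,x_k\in\Lambda^*U$ is
\[T(x_1,\dots,x_k)=\sum_{0\le m_1<\dots<m_k<p}\gamma^{m_1}x_1\wedge\dots\wedge\gamma^{m_k}x_k.\]
\end{dfn}

\begin{thm}\label{thm:trace}
Let $n\ge 1$ satisfy $(n+1)^2<4(p-1)$, and let $k\ge2$. If $V(n)$ admits an $\A_k$-structure, then $T(x_1,\dots,x_a)=0$ for all $1\le a\le k$ and all homogeneous $x_1,\dots,x_a\in\Lambda^*U$ of total degree at most $n$.
\end{thm}

Ordered traces are Massey products of classes in $\mathrm{H}^1(C_p;\Lambda^*U)$. We show that these classes lift to homotopy, and that the groups containing their Toda brackets are zero. The vanishing statement, Theorem \ref{thm:gap}, plays for $E\otimes V(n)$ the role that homotopical evenness plays for $E$ in \cite{HSW23}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} follow by exhibiting nonzero ordered traces.

\begin{rmk}
The use of finite group actions on $E$ to obstruct Smith--Toda complexes is due to Hopkins--Mahowald--Miller and Nave \cite{Nav98,Nav10}. In particular, Nave works with coordinates that match the $v_i$ to first order, and he proves vanishing results one cell at a time. Relations between symmetric and exterior powers of $C_p$-modules modulo free summands go back to Almkvist and Fossum \cite{AF78}. Our treatment of Massey products by unipotent extensions follows an idea of Dwyer \cite{Dwy75}.
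\end{rmk}

\subsection{Further questions}

Let $t(N,r)$ be the number of edges in the balanced complete $r$-partite graph on $N$ vertices. Theorems \ref{thm:A} and \ref{thm:B} are the cases $k>n$ and $k=2$ of the inequality
\[p>k+t(n+1,k+1),\]
and Theorem \ref{thm:C} is its asymptotic form for fixed $k$.

\begin{qst}
Is this inequality necessary, for every $k\ge2$, in order that some $V(n)$ admit an $\A_k$-structure? Is it sufficient?
\end{qst}

The first case of sufficiency that we cannot decide is the following:

\begin{qst}
Does $V(2)$ admit an $\A_9$-structure at $p=13$?
\end{qst}

\subsection{Notation and conventions}

\begin{itemize}
\item The prime $p$ is odd, and spectra are $p$-local. We set $q=2p-2$ and $w=(p+1)q=2p^2-2$.
\item We write $\F=\F_{p^{p-1}}$, and $E$ for the Lubin--Tate theory of the height $p-1$ Honda formal group over $\F$. We fix a subgroup $C_p=\langle\gamma\rangle$ of the automorphism group of this formal group. The maximal ideal of $E_0$ is $\m$.
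\item We let $L=E^{h\F_p^\times}$, for the central subgroup $\F_p^\times$. This is an $\mathbb{E}_\infty$-ring with $C_p$-action, and $L_*$ is the part of $E_*$ in degrees divisible by $q$. All equivariant spectra are Borel, and $C_p$ acts trivially on $V(n)$.
\item We write $\rho=\F[C_p]$ and $z=\gamma-1$. In characteristic $p$ we have $z^p=0$, and the trace $\Tr=\sum_i\gamma^i$ equals $z^{p-1}$. The submodule $U_i=z^{p-1-i}\rho$ has dimension $i+1$, and $U=U_n$.
\end{itemize}

\section{The span of a traceless unit}\label{sec:span}

In this section we replace $L_*V(n)$, for the purposes of Tate cohomology, by an exterior algebra. Two known facts about $L$ are used throughout the paper.

\begin{rec}[Hopkins--Miller; {\cite[\S 2.4]{HMS17}}, {\cite[\S 5.1]{HSW23}}]\label{rec:HM}
There is an isomorphism
\[\Hh^*(C_p;L_*)\cong\F[\alpha,\beta^{\pm1},\Delta^{\pm1}]/(\alpha^2),\]
where $\alpha,\beta,\Delta$ have bidegrees $(s,t)=(1,q),(2,pq),(0,pq)$. The classes $\alpha$ and $\beta$ detect $\alpha_1$ and $\beta_1$. The class $\Delta$ is represented by an invariant unit of $L_*$, written $\delta^{p-1}$ in the references, and $\Delta^p$ lifts to a unit in $\pi_*L^{hC_p}$. Up to nonzero scalars, the differentials in the Tate spectral sequence are the $\F[\beta^{\pm1},\Delta^{\pm p}]$-multiples of
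\[d_{q+1}(\Delta^r)=r\,\alpha\beta^{p-1}\Delta^{r+1-p}
\quad\text{and}\quad
d_{(p-1)q+1}(\alpha\Delta^{(p-1)^2})=\beta^{(p-1)^2+1}.\]
In particular, the spectral sequence vanishes from page $(p-1)q+2$ on.
\end{rec}

\begin{rec}[{\cite[\S 5.1, \S 7]{HSW23}}]\label{rec:HSW}
The element $v=(v_1-\gamma v_1)/p\in L_q$ is a unit of trace zero, and it induces an isomorphism of $\F[C_p]$-modules
\[\rho/U_0\cong L_q/(p,\m^2)L_q.\]
\end{rec}

\begin{ntn}
Let $R$ be the $\Z$-graded ring with $R_j=L_{jw}/p$. For $1\le i\le p-2$, let $y_i\in R_1$ be the product of $v_i$ with the appropriate power of $\Delta$. The $y_i$ form a regular sequence, they are linearly independent modulo $\m^2R_1$, and each is invariant modulo its predecessors. Let $P=\Sym^*_{\F}(\rho)$, and for $0\le i\le p-2$ put
\[R^{(i)}=R/(y_1,\dots,y_i),\qquad P^{(i)}=P/(U_i).\]
If $V(n)$ exists and $n\le p-2$, then $R^{(n)}_j=L_{jw}V(n)$.
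\end{ntn}

\begin{thm}\label{thm:span}
For $0\le n\le p-2$ there is an equivariant map of graded $\F$-algebras $P^{(n)}\to R^{(n)}$ which is an isomorphism on Tate cohomology in gradings $0\le j\le p-1$.
\end{thm}

By Recollection \ref{rec:HSW}, the module $R_1/\m^2R_1$ is isomorphic to $\F[z]/z^{p-1}$. Its unique maximal submodule must be the image of $\m R_1$. It follows that every unit in $R_1$ generates this module, and that
\begin{equation}\label{eq:z}
zR_1\subset \m R_1,\qquad z^{p-1}R_1\subset\m^2R_1.
\end{equation}

\begin{dfn}
A unit $x\in R_1$ is \emph{$i$-adapted} if $z^{p-1}x=0$ and, for $1\le h\le i$, the element $z^{p-1-h}x$ is an $\F^\times$-multiple of $y_h$ modulo $(y_1,\dots,y_{h-1})$. Sending $1\in\rho$ to such an $x$ defines an equivariant algebra map $P^{(i)}\to R^{(i)}$.
\end{dfn}

\begin{lem}\label{lem:adapted}
If $x$ is $i$-adapted, then $P^{(i)}_j\to R^{(i)}_j$ is an isomorphism on Tate cohomology for $i+2-p\le j\le p-1$.
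\end{lem}

\begin{proof}
Let $i=0$. By Recollection \ref{rec:HM}, each group $\Hh^s(C_p;R_j)$ has dimension one if $j\equiv0,1 \pmod p$, and vanishes otherwise. This settles $2-p\le j<0$. For $0<j<p$, the group $C_p$ permutes the monomials in $P_j$ freely. Hence $P^{(0)}_j$, the cokernel of an injection $P_{j-1}\to P_j$, has no Tate cohomology for $2\le j\le p-1$. For $j=0,1$, the composites
\[\F\to R_0\to R_0/\m \quad\text{and}\quad \rho/U_0\to R_1\to R_1/\m^2R_1\]
are isomorphisms. In these gradings the map on each Tate group is therefore an injection between spaces of dimension one.

For $i>0$, the element $z^{p-1-i}\in P_1^{(i-1)}$ is invariant, and it is a nonzerodivisor on both $P^{(i-1)}$ and $R^{(i-1)}$. The quotients are $P^{(i)}$ and $R^{(i)}$. The claim in grading $j$ follows by the five lemma from the claim for $i-1$ in gradings $j-1$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
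By Lemma \ref{lem:adapted} it suffices to find an $n$-adapted unit. The unit $\Delta v$ is $0$-adapted. Suppose that $x$ is $i$-adapted, with $i<n$. The invariants of $P_1^{(i)}=\rho/U_i$ are spanned by $z^{p-2-i}$. Applying Lemma \ref{lem:adapted} to $\Hh^0$ in grading $1$, we may write
\[y_{i+1}\equiv c\,z^{p-2-i}x+z^{p-1}y \pmod{y_1,\dots,y_i}\]
with $c\in\F$ and $y\in R_1$. By \eqref{eq:z} and the independence of the $y_h$ modulo $\m^2R_1$, we have $c\ne0$.

Put $x'=x+c^{-1}z^{i+1}y$, which is a unit by \eqref{eq:z}. Since $z^p=0$, we have $z^{p-1-h}x'=z^{p-1-h}x$ for $0\le h\le i$. Moreover $z^{p-2-i}x'\equiv c^{-1}y_{i+1}$. Thus $x'$ is $(i+1)$-adapted.
\end{proof}

\begin{ntn}\label{ntn:M}
We define two $\mathbb{N}$-graded differential graded algebras with $C_p$-action and zero differential. The algebra $M$ has $M_j=R_j^{(n)}$, placed in homological degree $jw$. The algebra $\Lambda$ has $\Lambda_j=\Lambda^jU$, placed in homological degree $j(w+1)$. We use the same letters for the associated graded Eilenberg--Mac\,Lane ring spectra.
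\end{ntn}

\begin{cor}\label{cor:koszul}
For $n\le p-2$, there are maps of graded $\mathbb{E}_1$-rings
\[M^{tC_p}\longleftarrow K^{tC_p}\longrightarrow\Lambda^{tC_p}\]
that are equivalences in gradings $0\le j\le p-1$.
\end{cor}

\begin{proof}
Let $K=P\otimes\Lambda$ be the Koszul algebra of the inclusion $U\subset\rho$, with $\rho$ in homological degree $w$. The map $K\to P^{(n)}$ is a quasi-isomorphism, so Theorem \ref{thm:span} gives the left-hand map. The right-hand map comes from the quotient $K\to\Lambda$ by $\rho$. In grading $j<p$ its kernel is a bounded complex of the free $\F[C_p]$-modules $P_i\otimes\Lambda^{j-i}U$, with $0<i\le j$.
\end{proof}

\section{A gap in the Tate homotopy of $V(n)$}\label{sec:gap}

This section contains the one place where we use the dimensions of the cells of $V(n)$.

\begin{thm}\label{thm:gap}
Let $1\le n\le p-2$ and $0\le j\le p-2$. For $e=0$ and $e=1$,
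\[\pi_{j(w+1)-2}\bigl(\tau_{\ge jw+eq}(L\otimes V(n))\bigr)^{tC_p}=0.\]
\end{thm}

\begin{ntn}
For a spectrum $Y$ with $C_p$-action and even homotopy groups, we set
\[G^m_j(Y)=\bigoplus_{e=0}^1\pi_{j(w+1)-m}(\tau_{\ge jw+eq}Y)^{tC_p}.\]
A cofiber sequence $Y'\to Y\to Y''$ of such spectra is short exact on homotopy groups, so it remains a cofiber sequence after truncation. It gives a long exact sequence
\[\dots\to G^m_j(Y')\to G^m_j(Y)\to G^m_j(Y'')\to G^{m+1}_j(Y')\to\cdots.\]
Note also that $G^{m+1}_j(\Sigma^wY)=G^m_{j-1}(Y)$.
\end{ntn}

\subsection{Two kinds of cells}

\begin{lem}\label{lem:cells}
For $|j|\le p-2$, we have $G^2_j(L)=0$ and $G^3_j(\Sigma^{-pq}L)=0$.
\end{lem}

\begin{proof}
Let $t_0$ be a multiple of $q$. The Tate spectral sequence of $\tau_{\ge t_0}L$ is obtained from that of $L$ by deleting the classes with $t<t_0$ and the differentials they support. It converges strongly, by \cite[Lemma I.2.6]{NS18} and because it stabilizes at a finite page. By Recollection \ref{rec:HM}, its $E_\infty$-page is spanned by
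\begin{itemize}
\item[(a)] the classes $\alpha\beta^i\Delta^r$ with $r\not\equiv1\pmod p$ and $t=t_0$;
\item[(b)] the classes $\beta^i\Delta^r$ with $r\equiv0\pmod p$ and $t_0\le t\le t_0+(p-2)q$.
\end{itemize}
For $c\in\{0,1\}$, the summands of $G_j^{2+c}(\Sigma^{-cpq}L)$ are computed by taking $t_0=jw+cpq+eq$. A class contributing to one of them has bidegree
\[s=lq+2+c-j,\qquad t/q=(p+1)j+pc+l,\]
where $l\in\{0,1\}$ in case (a) and $0\le l\le p-1$ in case (b).

In case (a) we have $s=2i+1$ and $t/q=1+p(i+r)$. Thus $j+l\equiv1\pmod p$, and the bound on $j$ gives $j=1-l$. Since $s$ is odd, $c=l$. Then $i=lp$ and $t/q=p+1$. It follows that $r\equiv1\pmod p$, which is excluded.

In case (b) we have $s=2i$ and $t/q=p(i+r)$. Thus $j+l=p\epsilon$ with $\epsilon\in\{0,1\}$, and $i+r=j+c+\epsilon$. On the other hand,
\[i=l(p-1)+\frac{2+c-j}{2}\equiv j+\frac{2+c-j}{2}\pmod p.\]
The condition $r\equiv 0\pmod p$ now gives $j\equiv2-c-2\epsilon\pmod{2p}$, and so $j=2-c-2\epsilon$. If $\epsilon=0$, then $l=c-2<0$. If $\epsilon=1$, then $l=p+c\ge p$. Both are impossible.
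\end{proof}

\subsection{A second cell structure on $C\alpha_1$}

The two middle cells of $V(1)$ are not of the kinds covered by Lemma \ref{lem:cells}. After tensoring with $L$, they can be exchanged for two cells that are. Write $C\alpha_1=S^0\cup_{\alpha_1}e^q$.

\begin{lem}\label{lem:cone}
There is a cofiber sequence of $C_p$-equivariant $L$-modules
\[\Sigma^{-pq}L\longrightarrow L\otimes C\alpha_1\longrightarrow\Sigma^wL.\]
\end{lem}

\begin{proof}
Let $\iota\in L_0C\alpha_1$ be the bottom cell. We claim that $\Delta^{-1}\iota$ survives the homotopy fixed point spectral sequence. On the $r$th page, that spectral sequence agrees with the Tate spectral sequence in filtrations $\ge r$, so we may compute the differentials in the latter. This is a module over the Tate spectral sequence of $L$, and so vanishes from page $(p-1)q+2$ on. Only the differentials $d_{lq+1}$ with $1\le l\le p-1$ need be considered.

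The connecting map for the two cells of $C\alpha_1$ is multiplication by $\alpha$. Therefore projection to the top cell is an isomorphism
\[\Hh^{\mathrm{odd}}(C_p;L_*C\alpha_1)\cong\Hh^{\mathrm{odd}}(C_p;L_*S^q).\]
These groups lie in degrees $t/q\equiv2\pmod p$, which forces $l=2$. The target of $d_{2q+1}$ is spanned by a class projecting to $\alpha\beta^q\Delta^{1-2p}$, and this projection is nonzero on the $E_{2q+1}$-page of the top cell. Since $\Delta^{-1}\iota$ projects to zero, the differential vanishes.

We obtain a map $f\colon\Sigma^{-pq}L\to L\otimes C\alpha_1$, which on underlying homotopy is a unit multiple of the inclusion of the bottom cell. The dual of $C\alpha_1$ is $\Sigma^{-q}C\alpha_1$. So $f$ dualizes to a map $g\colon L\otimes C\alpha_1\to\Sigma^wL$, which on underlying homotopy is a unit multiple of the projection to the top cell. It remains to see that $gf$ is null, since the resulting map from the cofiber of $f$ to $\Sigma^wL$ is then an equivalence.

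The composite $gf$ is an element of positive filtration in $\pi_{-(2p+1)q}L^{hC_p}$. In even stems, the positive filtrations of the $E_\infty$-page are spanned by the $\beta^i\Delta^{pr}$ with $1\le i\le(p-1)^2$. The stem of such a class is divisible by $q$ only if $i=(p-1)l$ with $1\le l\le p-1$. The stem divided by $q$ is then $-(p+1)l$ modulo $p^2$, which is never $-(2p+1)$. Hence $gf=0$.
\end{proof}

\begin{rec}[\cite{Tod71}; see {\cite[\S 3]{Nav98}}]\label{rec:skeleta}
The mod $p$ homology of $V(n)$ is the exterior algebra on $\tau_0,\dots,\tau_n$, as a comodule over the dual Steenrod algebra. Suitable skeleta of $V(n)$ are complexes $V(i)$ for $i<n$, and there is a cofiber sequence
\[\Sigma^{2p^n-2}V(n-1)'\to V(n-1)\to V(n),\]
where $V(n-1)'$ is a possibly different Smith--Toda complex. For $n=1$, the fiber of the unit $S^0\to V(1)$ is the cofiber of a map $S^q\to C\alpha_1$.
\end{rec}

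\begin{proof}[Proof of Theorem \ref{thm:gap}]
We prove by induction on $n$ that $G^2_j(L\otimes V(n))=0$ for $n+2-p\le j\le p-2$.

Let $n=1$. The fiber of the unit of $V(1)$ has even $L$-homology, namely the ideal $(p,v_1)$. By Recollection \ref{rec:skeleta} and Lemma \ref{lem:cone}, it is enough to check the vanishing of
\[G^2_j(L),\qquad G^3_j(\Sigma^{-pq}L),\qquad G^3_j(\Sigma^wL),\qquad G^4_j(\Sigma^qL).\]
Since $q=w-pq$, the last two groups are $G^2_{j-1}(L)$ and $G^3_{j-1}(\Sigma^{-pq}L)$. Lemma \ref{lem:cells} applies to all four.

For $n\ge2$, the difference $2p^n-2-w$ is a multiple of $|\Delta^p|=p^2q$. Hence $\Sigma^{2p^n-2}L\simeq\Sigma^wL$ equivariantly, and there is an exact sequence
\[G^2_j(L\otimes V(n-1))\to G^2_j(L\otimes V(n))\to G^2_{j-1}(L\otimes V(n-1)').\]
The outer terms vanish by induction.
\end{proof}

\section{The vanishing of ordered traces}\label{sec:chains}

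We now prove Theorem \ref{thm:trace}. Fix $n$ and $k$ as in its statement. Since $n\le(n+1)^2/4<p-1$, the results of Sections \ref{sec:span} and \ref{sec:gap} apply. To avoid keeping track of the indeterminacy of Toda brackets, we argue with cell modules.

\subsection{Unobstructed algebras}

For an $\mathbb{N}$-graded spectrum $B$, write
\[h^m_j(B)=\pi_{j(w+1)-m}B_j.\]
For example, $h^m_j(\Lambda^{hC_p})=\mathrm{H}^m(C_p;\Lambda^jU)$, and similarly for the Tate construction.

\begin{cnstr}
Let $B$ be a nonunital $\A_k$-algebra in graded spectra. Introduce a second grading by powers of a symbol $u$, and work in the monoidal category of bigraded spectra in which powers above $u^k$ are discarded. Then $Bu\oplus\dots\oplus Bu^k$ is a nonunital $\A_k$-algebra whose $m$th tensor power is zero for $m>k$. All spaces of operations of arity $m>k$ are thus contractible, and the structure extends uniquely and functorially to a nonunital $\A_\infty$-structure \cite[\S\S 4.1.4--4.1.6]{Lur17}. Adjoining a unit gives a bigraded $\mathbb{E}_1$-ring
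\[\widetilde B=S^0\oplus Bu\oplus\dots\oplus Bu^k.\]

Choose integers $0=J_0\le J_1\le\dots\le J_k\le n$. Let $F_a$ be the free right $\widetilde B$-module on a generator of bigrading $(J_a,a)$ and homotopical degree $J_a(w+1)$. For $b<a$ we have
\begin{equation}\label{eq:free}
[\Sigma^{-m}F_a,F_b]=h^m_{J_a-J_b}(B).
\end{equation}
A \emph{chain} is a sequence of modules $F_0=Y_0\to Y_1\to\dots\to Y_{a-1}$ in which each $Y_b$ is given as the cofiber of a map $\Sigma^{-1}F_b\to Y_{b-1}$. It comes with a projection $Y_{a-1}\to F_{a-1}$.
\end{cnstr}

\begin{dfn}
We say that $B$ is \emph{unobstructed} if, for all choices of $J_1,\dots,J_k$, all $1\le a\le k$ and all chains $Y_0\to\dots\to Y_{a-1}$, the map
\[[\Sigma^{-1}F_a,Y_{a-1}]\longrightarrow[\Sigma^{-1}F_a,F_{a-1}]\]
is surjective.
\end{dfn}

\begin{lem}\label{lem:unob}
Let $f\colon B\to B'$ be a map of graded nonunital $\A_k$-algebras. Each hypothesis below is imposed for all $0\le j\le n$.
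\begin{enumerate}
\item If $h^2_j(B)=0$, then $B$ is unobstructed.
\item If $f$ is surjective on $h^1_j$ and injective on $h^2_j$, and $B$ is unobstructed, then so is $B'$.
\item If $f$ is bijective on $h^1_j$ and injective on $h^2_j$, and $B'$ is unobstructed, then so is $B$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the obstruction to lifting lies in $[\Sigma^{-2}F_a,Y_{a-2}]$, where $Y_{-1}=0$. This group vanishes by \eqref{eq:free} and induction over the cells.

In (2) and (3), the fiber of $f$ has $h^2_j=0$. Let primes denote base change to $\widetilde{B'}$, and consider for a $B$-chain the square
\[
\begin{array}{ccc}
{[\Sigma^{-1}F_a,Y_{a-1}]}&\longrightarrow&{[\Sigma^{-1}F_a,F_{a-1}]}\\
\downarrow&&\downarrow\\
{[\Sigma^{-1}F'_a,Y'_{a-1}]}&\longrightarrow&{[\Sigma^{-1}F'_a,F'_{a-1}]}.
\end{array}
\]
In bigrading $(J_a,a)$, the fiber of $Y_{a-1}\to Y'_{a-1}$ is an iterated extension of the spectra $\Sigma^{J_b(w+1)}\mathrm{fib}(f)_{J_a-J_b}$ for $b<a$. It therefore has no homotopy in degree $J_a(w+1)-2$, and the left vertical map is surjective. By induction on length, every $B'$-chain is the base change of a $B$-chain. The right vertical map is surjective in (2) and bijective in (3). Both claims now follow from the square.
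\end{proof}

\begin{prop}\label{prop:unob}
If $V(n)$ admits an $\A_k$-structure, then $\Lambda^{hC_p}$ is unobstructed.
\end{prop}

\begin{proof}
The Whitehead tower and the Tate construction are lax monoidal \cite[Theorem I.3.1]{NS18}. So the spectra
\[W_j=\bigl(\tau_{\ge jw}(L\otimes V(n))\bigr)^{tC_p}\]
form a graded $\A_k$-algebra, which maps to the Tate construction of $\{\tau_{\le jw}\tau_{\ge jw}(L\otimes V(n))\}_j$.

The graded spectra whose $j$th term is concentrated in degree $jw$ form an ordinary category. An equivariant $\A_k$-structure on one of them is thus determined by the action and the product on homotopy groups. The product on $L_*V(n)=L_*/(p,v_1,\dots,v_n)$ is $L_*$-bilinear and unital, hence is the usual one. We obtain a map of $\A_k$-algebras $W\to M^{tC_p}$.

The case $e=0$ of Theorem \ref{thm:gap} says that $h^2_j(W)=0$ for $0\le j\le n$, and the case $e=1$ says the same of the fiber of $W\to M^{tC_p}$. By parts (1) and (2) of Lemma \ref{lem:unob}, the algebra $M^{tC_p}$ is unobstructed. Parts (2) and (3) carry this conclusion along the zigzag
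\[M^{tC_p}\longleftarrow K^{tC_p}\longrightarrow\Lambda^{tC_p}\longleftarrow\Lambda^{hC_p}.\]
Here we use Corollary \ref{cor:koszul}, and the fact that Tate cohomology agrees with group cohomology in degrees $1$ and $2$.
\end{proof}

\subsection{From chains to traces}

For an $\F[C_p]$-module $Q$, we identify $\mathrm{H}^1(C_p;Q)$ with $\ker(\Tr)/zQ$ by evaluating cocycles at $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
We use induction on $a$. A triangular basis of $U$ gives a filtration of $\Lambda^jU$ with $j(n+1-j)+1$ steps, which is strictly lowered by $z$. By hypothesis there are at most $p-1$ steps. So $T(x_1)=z^{p-1}x_1=0$, which is the case $a=1$.

Let $2\le a\le k$, and assume that all shorter ordered traces of total degree at most $n$ vanish. Let $J_b$ be the total degree of $x_1,\dots,x_b$, and put $J_b=J_a$ for $b>a$.

Base change turns a chain for $\Lambda^{hC_p}$ into a sequence of $C_p$-equivariant $\widetilde\Lambda$-modules. Forgetting the action, these modules are free, because the groups $h^1_j(\Lambda)$ vanish. Call the generators $g_0,g_1,\dots$. In bigrading $(J_b,b)$, the base change of $Y_{b-1}$ has a single homotopy group
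\[Q_b=\bigoplus_{c<b}g_c\cdot\Lambda^{J_b-J_c}U.\]
Its homotopy fixed points recover $Y_{b-1}$ in that bigrading, as one sees cell by cell. Therefore
\[[\Sigma^{-1}F_b,Y_{b-1}]=\mathrm{H}^1(C_p;Q_b).\]
Attaching $F_b$ along a class in this group produces the corresponding extension of $C_p$-modules. Thus, for any $y\in Q_b$ of trace zero, we may extend the chain so that $\gamma g_b=g_b+y$.

We build a chain $Y_0\to\dots\to Y_{a-1}$ with
\[\gamma g_0=g_0,\qquad\gamma g_b=g_b+g_{b-1}x_b\quad(1\le b<a).\]
Suppose these relations hold through $g_b$. Induction on $m$ gives
\[\gamma^mg_b=\sum_{c\le b}g_c\sum_{0\le m_{c+1}<\dots<m_b<m}\gamma^{m_{c+1}}x_{c+1}\wedge\dots\wedge\gamma^{m_b}x_b,\]
and hence, for homogeneous $x$,
\begin{equation}\label{eq:trace}
\Tr(g_bx)=\sum_{c\le b}g_c\,T(x_{c+1},\dots,x_b,x).
\end{equation}
If $b\le a-2$ and $J_b+\deg x\le n$, this is zero by the inductive hypothesis. Taking $x=x_{b+1}$ shows that the construction continues up to $Y_{a-1}$.

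The element $x_a$ has trace zero, so it defines a class in $[\Sigma^{-1}F_a,F_{a-1}]$. By Proposition \ref{prop:unob}, this class lifts to $\mathrm{H}^1(C_p;Q_a)$. After adjusting by a coboundary, we obtain an element of trace zero of the form
\[g_{a-1}x_a+\sum_{b\le a-2}g_bx'_b\in Q_a.\]
We have just seen that each $g_bx'_b$ has trace zero. Hence $\Tr(g_{a-1}x_a)=0$. By \eqref{eq:trace}, its coefficient of $g_0$ is $T(x_1,\dots,x_a)$.
\end{proof}

\section{Formulas for ordered traces}\label{sec:formulas}

In this section we deduce Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. Modulo $p$, the relevant ordered traces are integrals over a simplex, and these can be evaluated in closed form.

\begin{ntn}
Let $N=n+1<p$. We may choose a basis $e_0,\dots,e_n$ of $U$ such that the polynomial $\theta(\mu)=\sum_i\mu^ie_i$ satisfies $\gamma\theta(\mu)=\theta(\mu+1)$. Indeed, this rule defines a module of dimension $N$ generated by $\theta(0)$. Identifying $\Lambda^NU$ with $\F$, we have
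\[\theta(s_1)\wedge\dots\wedge\theta(s_N)=D(s_1,\dots,s_N):=\prod_{i<j}(s_j-s_i).\]
For a polynomial $\Phi(\mu_1,\dots,\mu_k)$, we write
\[\sigma(\Phi)=\sum_{0\le m_1<\dots<m_k<p}\Phi(m_1,\dots,m_k).\]
\end{ntn}

\begin{lem}\label{lem:integral}
If $\Phi\in\Z_{(p)}[\mu_1,\dots,\mu_k]$ is homogeneous of degree $p-k$, then
\[\sigma(\Phi)\equiv p!\int_{0\le\mu_1\le\dots\le\mu_k\le1}\Phi\,d\mu\pmod p.\]
\end{lem}

\begin{proof}
For integers $t\ge0$, the sum of $\Phi$ over $0\le m_1<\dots<m_k<t$ is a polynomial in $t$ of degree at most $p$. Its coefficient of $t^p$ is the integral. It takes values in $\Z_{(p)}$ and vanishes at $0$, so it equals $\sum_{i=1}^pc_i\binom ti$ with $c_i\in\Z_{(p)}$. Its value at $t=p$ is congruent to $c_p$, which is $p!$ times the integral.
\end{proof}

\subsection{Ring structures}

We first select a Smith--Toda complex and a decomposition of its dimension $N$.

\begin{lem}\label{lem:triple}
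Let $N$ be least with $N^2\ge3(p-2)$. Then $N\ge 2$ and $N^2<4(p-1)$. Moreover, there are integers $a\ge b\ge c\ge0$ with sum $N$ such that
\[\delta=ab+bc+ca-(p-2)\]
is even, satisfies $0\le\delta\le a$, and vanishes if $c=0$.
\end{lem}

\begin{proof}
Clearly $N\ge2$. From $(N-1)^2\le3p-7$ we get $4(p-1)\ge\frac43((N-1)^2+4)>N^2$.

The maximum of $ab+bc+ca$ over triples with sum $N$ is $\lfloor N^2/3\rfloor\ge p-2$. A maximizing triple has two equal positive entries, and moving a unit from one to the other lowers the value by exactly $1$. As $p-2$ is odd, some triple has $\delta$ even and nonnegative. Choose one for which $\delta$ is least.

Suppose that $\delta>a$. The triple $(a-1,b,c)$ has sum $N-1$, so minimality of $N$ gives $b+c\ge\delta+1$. Hence $2b\ge\delta+2$ by parity, and $b\ge2$. Passing to $(a+2,b-2,c)$ lowers $\delta$ by the positive even number
\[2a-2b+4\le2(\delta-1)-(\delta+2)+4=\delta,\]
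a contradiction. Finally, if $c=0$, then $ab\le N^2/4<p-1$, and so $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $V(n)$ is a ring spectrum, then so is its skeleton $V(i)$ for $i<n$. This follows from cellular approximation, since $2\dim V(i)<2p^{i+1}-2$ and the next cell has dimension $2p^{i+1}-1$. It therefore suffices to exclude a ring structure when $N=n+1$ is as in Lemma \ref{lem:triple}. Take $a,b,c,\delta$ from that lemma.

Let $\omega_j(\mu)$ be the wedge of the divided derivatives $\theta^{(i)}(\mu)/i!$ for $0\le i<j$. Then $\gamma^m\omega_j(0)=\omega_j(m)$. The confluent Vandermonde formula reads
\[\theta(s_1)\wedge\dots\wedge\theta(s_a)\wedge\omega_b(\mu_1)\wedge\omega_c(\mu_2)
=D(s_1,\dots,s_a)\,(\mu_2-\mu_1)^{bc}\prod_{i=1}^af(s_i),\]
where
\[f(s)=(\mu_1-s)^b(\mu_2-s)^c=\sum_if_is^i.\]
If $V(n)$ is a ring spectrum, then $T(\omega_b(0),\omega_c(0))=0$ by Theorem \ref{thm:trace}. Divide by $D(s_1,\dots,s_a)$ and take coefficients in the $s_i$. We find that
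\begin{equation}\label{eq:phi}
\sigma\bigl((\mu_2-\mu_1)^{bc}\phi\bigr)\equiv0\pmod p
\end{equation}
for every homogeneous polynomial $\phi$ of degree $a$ in the $f_i$.

We have $f_0=\mu_1^b\mu_2^c$, and
\[H:=(b+c-1)f_1^2-2(b+c)f_0f_2=bc\,\mu_1^{2b-2}\mu_2^{2c-2}(\mu_2-\mu_1)^2.\]
Take $\phi=H^{\delta/2}f_0^{a-\delta}$. Then $(\mu_2-\mu_1)^{bc}\phi$ is a $p$-local unit times a product $\mu_1^A(\mu_2-\mu_1)^B\mu_2^C$ with
\[A+B+C=bc+a(b+c)-\delta=p-2.\]
By Lemma \ref{lem:integral} and the Beta integral,
\[\sigma\bigl(\mu_1^A(\mu_2-\mu_1)^B\mu_2^C\bigr)\equiv(p-1)!\,\frac{A!\,B!}{(A+B+1)!}\not\equiv0\pmod p.\]
This contradicts \eqref{eq:phi}.
\end{proof}

\begin{rmk}
By Theorem \ref{thm:B}, the numerical hypothesis of Theorem \ref{thm:trace} holds whenever $V(n)$ admits an $\A_k$-structure with $k\ge2$. We use this without comment below.
\end{rmk}

\begin{exm}\label{exm:V4}
Let $p=11$ and $n=4$. The product $\omega_2(0)\wedge T(\omega_2(0),\theta(0),1)$ equals $\sigma(\Phi)$ for the three-variable polynomial $\Phi=\mu_1^4\mu_2^2(\mu_2-\mu_1)^2$. Lemma \ref{lem:integral} gives
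\[\sigma(\Phi)\equiv 9!\,\frac{4!\,2!}{7!}\not\equiv0\pmod{11}.\]
So no $V(4)$ at this prime admits an $\A_3$-structure.
\end{exm}

\subsection{Large primes}

Theorem \ref{thm:A} is the case $k>n$ of the following result.

\begin{thm}\label{thm:Ageneral}
Let $n\ge1$, $k\ge2$ and $r=\min(k-1,n)$. If $V(n)$ admits an $\A_k$-structure, then
\[p>k+n+(n-1)+\dots+(n-r+1).\]
\end{thm}

\begin{proof}
Suppose that the inequality fails, and let $d$ be the sum of the $r$ largest elements of $\{1,\dots,N\}$. Thus $p-d+r\le k$. We choose a subset $\lambda=\{\lambda_1<\dots<\lambda_\ell\}$ of $\{1,\dots,N\}$, with sum $|\lambda|$, such that
\[\ell\le r,\qquad|\lambda|<p,\qquad k':=p-|\lambda|+\ell\le k.\]
If $d<p$, take the $r$ largest elements. If $d\ge p$, the greedy algorithm writes $p-1$ as a sum of at most $r$ distinct elements, and then $k'=\ell+1\le k$.

Consider the ordered trace of length $k'$ whose first $\ell$ entries are $\theta(0)$ and whose other entries are $1$. It has total degree $\ell\le n$. Its coefficient of $e_{\lambda_1-1}\wedge\dots\wedge e_{\lambda_\ell-1}$ is $\sigma(\Phi)$, where
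\[\Phi(\mu_1,\dots,\mu_{k'})=\det\bigl(\mu_a^{\lambda_b-1}\bigr)_{1\le a,b\le\ell}\]
has degree $p-k'$. A formula of de Bruijn \cite{dB55} states that
\[\int_{0\le\mu_1\le\dots\le\mu_\ell\le t}\det\bigl(\mu_a^{\lambda_b-1}\bigr)\,d\mu
=t^{|\lambda|}\prod_a\frac1{\lambda_a}\prod_{a<b}\frac{\lambda_b-\lambda_a}{\lambda_b+\lambda_a}.\]
The remaining $p-|\lambda|$ integrations contribute the factor $|\lambda|!/p!$. By Lemma \ref{lem:integral},
\[\sigma(\Phi)\equiv|\lambda|!\,\prod_a\frac1{\lambda_a}\prod_{a<b}\frac{\lambda_b-\lambda_a}{\lambda_b+\lambda_a}\pmod p.\]
Every factor is a unit, because $|\lambda|<p$. This contradicts Theorem \ref{thm:trace}.
\end{proof}

\subsection{A fixed order of associativity}

Call a polynomial in $s_1,\dots,s_N$ \emph{harmonic} if it is killed by $\sum_i\partial_i^r$ for all $r\ge1$. Over $\mathbb{Q}$, the harmonic polynomials form a space of dimension $N!$, spanned by the partial derivatives of $D$ \cite{Ste64}. A product of harmonic polynomials in disjoint sets of variables is harmonic.

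\begin{lem}\label{lem:harmonic}
Let $n\ge1$ and $k\ge 2$, and suppose that $V(n)$ admits an $\A_k$-structure. Let $\Phi$ be obtained from a harmonic polynomial over $\Z_{(p)}$ by replacing each $s_i$ with one of $0,\mu_1,\dots,\mu_k$, using $0$ at least once. Then $\sigma(\Phi)\equiv0\pmod p$.
\end{lem}

\begin{proof}
The derivatives $\partial_1^{\nu_1}\cdots\partial_N^{\nu_N}D$ with $0\le\nu_i<i$ have the distinct lexicographic leading monomials $\prod_is_i^{i-1-\nu_i}$. Their leading coefficients are units, as $N<p$. They are therefore a $\Z_{(p)}$-basis for the harmonic polynomials, and we may assume that $\Phi$ comes from one of them.

Such a derivative equals $\theta^{(\nu_1)}(s_1)\wedge\dots\wedge\theta^{(\nu_N)}(s_N)$. Grouping the factors by the value substituted gives
\[\sigma(\Phi)=\pm\,x_0\wedge T(x_1,\dots,x_k)\]
in $\F$, for homogeneous $x_a$ of total degree $N$ with $\deg x_0\ge1$. Now apply Theorem \ref{thm:trace}.
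\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume $n\ge1$, so that $p>k$ by Theorem \ref{thm:Ageneral}. Let $j\ge0$ be the largest even integer for which
\[\delta=p-k-\binom{k+1}2j^2\]
is nonnegative, and write $\delta=c_1^2+\dots+c_4^2$ with $c_i\ge0$. We will show that
\begin{equation}\label{eq:N}
N\le(k+1)j+2(c_1+\dots+c_4).
\end{equation}
This suffices, because $(k+1)j\le\sqrt{(2k+2)p/k}$, while $\sum c_i\le2\sqrt\delta$ and $\delta<\binom{k+1}{2}(4j+4)$.

Suppose that \eqref{eq:N} fails, and put $\mu_0=0$. By the confluent Vandermonde formula, $\prod_{0\le a<b\le k}(\mu_b-\mu_a)^{j^2}$ is a unit multiple of a specialization of a derivative of the Vandermonde polynomial in $(k+1)j$ variables. In the same way, $(\mu_k-\mu_0)^{c_i^2}$ is obtained using $2c_i$ variables. We take these five sets of variables to be disjoint, and send the unused variables to $0$. Then Lemma \ref{lem:harmonic} applies to
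\[\Phi=\mu_k^\delta\prod_{0\le a<b\le k}(\mu_b-\mu_a)^{j^2},\]
which has degree $p-k$.

Substitute $\mu_a=\mu_kt_a$ for $0<a<k$ in Lemma \ref{lem:integral}. Writing $g=j^2/2$, we get
\begin{align*}
\sigma(\Phi)&\equiv\frac{(p-1)!}{(k-1)!}\int_{[0,1]^{k-1}}\prod_at_a^{2g}(1-t_a)^{2g}\prod_{a<b}|t_a-t_b|^{2g}\,dt\\
&=\frac{(p-1)!}{(k-1)!}\prod_{i=0}^{k-2}\frac{\bigl(((i+2)g)!\bigr)^2\,((i+1)g)!}{((k+i+2)g+1)!\;g!},
\end{align*}
by Selberg's integral \cite{Sel44}. The largest factorial in the product is that of $kj^2+1\le p-k+1<p$. So $\sigma(\Phi)\not\equiv0\pmod p$, a contradiction.
\end{proof}

\section{Examples of $\A_k$-structures}\label{sec:examples}

It remains to prove Theorem \ref{thm:D}. The structures in question are produced by counting degrees, as in \cite{Tod71}.

\begin{rec}\label{rec:obs}
Let $\overline X$ be the cofiber of the unit $S^0\to X$. The obstruction to extending a unital $\A_{k-1}$-structure on $X$ to an $\A_k$-structure lies in $[\Sigma^{k-3}\overline X^{\otimes k},X]$ \cite[\S 3]{Ang08}. It vanishes if $\pi_dX=0$ for each dimension $d$ of a cell of the source.

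The May and Adams spectral sequences show that an associated graded of $\pi_*V(n)$ is a subquotient of
\[\F_p[v_{n+1},v_{n+2},\dots]\otimes\Lambda(h_{i,j})\otimes\F_p[b_{i,j}],\qquad i\ge1,\ j\ge0.\]
Here $h_{i,j}$ lies in stem $2p^j(p^i-1)-1$, and $b_{i,j}$ lies in stem $2p^{j+1}(p^i-1)-2$ \cite[\S 3.2]{Rav86}.
\end{rec}

\begin{prop}\label{prop:V1}
The complex $V(1)$ admits an $\A_{p-2}$-structure.
\end{prop}

\begin{proof}
Below degree $pq-2$, the homotopy of $V(1)$ is concentrated in degrees $0$ and $q-1$. Each cell of $\Sigma^{k-3}\overline{V(1)}^{\otimes k}$ either has dimension $2k-3$, or has dimension between $2k-3+q$ and $k(2p+1)-3$. For $2\le k\le p-2$ we have
\[0<2k-3<q-1<2k-3+q,\qquad k(2p+1)-3<pq-2.\]
So all of these obstructions vanish.
\end{proof}

\begin{prop}\label{prop:V2}
If $k\le p-4$ and $4k<3p-3$, then $V(2)$ admits an $\A_k$-structure.
\end{prop}

\begin{proof}
The hypotheses persist when $k$ is decreased, so it is enough to treat the $k$th obstruction group, for $k\ge 2$. A cell of $\Sigma^{k-3}\overline{V(2)}^{\otimes k}$ involves each $\tau_i$ some number $m_i\le k$ of times, with $m_0+m_1+m_2\ge k$. Its dimension is
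\[q(m_1+m_2+pm_2)+m_0+m_1+m_2+k-3,\]
which is less than $p^2q-2$. In this range, the only monomials of Recollection \ref{rec:obs} are the $h_{1,0}^ah_{1,1}^bh_{2,0}^cb_{1,0}^e$ with $a,b,c\in\{0,1\}$.

Suppose that the stem of such a monomial is the dimension of the cell. Set
\[\epsilon=b+c+e-m_2,\qquad l=p\epsilon+a+c-m_1-m_2.\]
The equality of degrees says that
\[lq=a+b+c+2e+m_0+m_1+m_2+k-3.\]
Hence $l\ge1$. Eliminating $e$ and $m_1$ gives
\begin{equation}\label{eq:digits}
(2p-1)l=(p+2)\epsilon+2m_2+m_0+k+2a-b-3.
\end{equation}
We distinguish three cases.

If $\epsilon\le0$, then $m_1+m_2\le1$. The right side of \eqref{eq:digits} is at most $2k+1<2p-1$, which is impossible.

If $l>\epsilon\ge1$, then \eqref{eq:digits} gives
\[4k\ge2m_2+m_0+k\ge(p-3)\epsilon+2p\ge3p-3,\]
contrary to hypothesis. This covers all $\epsilon\ge2$, since then $l\ge p\epsilon-2k\ge p(\epsilon-2)+8>\epsilon$.

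The remaining case is $\epsilon=l=1$. Here $m_2\ge p-1-k$, while \eqref{eq:digits} gives $2m_2+k\le p+1$. Thus $k\ge p-3$, again contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Part (1) combines Proposition \ref{prop:V1} with the case $n=1$ of Theorem \ref{thm:A}.

For part (2), an $\A_k$-structure on $V(2)$ forces $k\le p-4$. This is Theorem \ref{thm:A} when $k\ge3$, and Theorem \ref{thm:B} when $k=2$. Conversely, $4(p-4)<3p-3$ for $p\le11$, so Proposition \ref{prop:V2} applies.
\end{proof}

\end{document}
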